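# A short proof of the Dong–Jiang rationality criterion for $C_2$-cofinite vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Jiang asserted that a simple vertex operator algebra is rational if and only if its Zhu algebra is semisimple and its irreducible admissible modules are ordinary. We show that their argument is invalid, and give a short proof of the criterion for all $C_2$-cofinite vertex operator algebras. This matches the generality of the best result known to us. The proof uses no rigidity theorem, pseudo-traces or structure theory of finite tensor categories. We do not remove $C_2$-cofiniteness.

## 1. Introduction

A vertex operator algebra $V=\bigoplus_{n\in\mathbb Z}V_n$ has $\dim V_n<\infty$, and $V_n=0$ for $n\ll0$. It is *rational* if every admissible module is a direct sum of irreducible admissible modules. Write $A(V)$ for its Zhu algebra. The main theorem of Dong and Jiang [DJ, Theorem 5.3] is:

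> **(DJ)** A simple $V$ is rational if and only if $A(V)$ is semisimple and every irreducible admissible $V$-module is ordinary.

**Previous results.** The "only if" direction is due to Zhu [Z] and Dong–Li–Mason [DLM1]. The proof of the converse in [DJ] is invalid: Section 6 locates the faulty step and shows that the same argument would prove a false statement. The best results toward the converse are these.

- Damiolini, Gibney and Krashen [DGK] give conditions equivalent to rationality when $A(V)$ is semisimple, for example that all generalized Verma modules of simple $A(V)$-modules are simple and ordinary.
- McRae [M1] proved (DJ) for $\mathbb N$-graded, self-contragredient, $C_2$-cofinite $V$. He proves rigidity, then factorizability using pseudo-traces, and then applies a theorem on projective covers in factorizable categories. He has since proved rigidity for such $V$ with no hypothesis on $A(V)$ [M2].
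- Wang and Yang [WY] proved that a simple $C_2$-cofinite $V$ satisfying identity (2) below is rational. With Zhu's theorem, this gives (DJ) for all $C_2$-cofinite $V$. They construct a corrected conformal structure, prove invertibility of the contragredient $V'$, prove rigidity, derive a formula for the $S$-matrix, and apply a vanishing theorem for finite tensor categories.

We prove the following.

**Theorem.** *Let $V$ be a simple $C_2$-cofinite vertex operator algebra. The following are equivalent.*

1. *$V$ is rational.*
2. *$A(V)$ is semisimple and every irreducible admissible module is ordinary.*
3. *$A(V)$ is semisimple.*
4. *Every weak module is a direct sum of simple ordinary modules.*

**Scope.** This is [DJ, Corollary 5.5] in full, with no assumption of self-duality or nonnegative weights. **It falls short of (DJ), because it assumes $C_2$-cofiniteness.** I know neither a valid proof of the unrestricted statement nor a counterexample.

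**What is new** is the proof. We expand one two-point function on the torus in two ways. The Jacobson density theorem then shows directly that the modules appearing between the two insertions are semisimple. We also replace the conformal correction of [WY] by one explicitly solvable linear differential equation. The foundational inputs, listed in Section 2, also underlie the earlier proofs.

Comparing torus two-point functions is the method of Moore–Seiberg [MS] and Huang [H2], adapted to nonsemisimple categories in [M1]. Other borrowed ideas are credited where they occur.

## 2. Standard inputs

In Sections 2–5, $V$ is simple and $C_2$-cofinite, with central charge $c$. Write $Y(v,z)=\sum v_{(n)}z^{-n-1}$. Let $\mathcal C$ be the category of grading-restricted generalized modules. Let $\pi_\alpha$ be the projection onto generalized $L(0)$-weight $\alpha$, and let $\overline M$ be the product of the weight spaces of $M$.

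We use $C_2$-cofiniteness only through (A)–(D). The sources given for (A)–(C) cover nonnegatively graded $V$. For $V$ with negative weights we rely on their extension in [WY, §§3–4 and Appendix]. None of (A)–(C) involves semisimplicity.

**(A) Finiteness** [ABD, Mi, H3]. Objects of $\mathcal C$ have finite length. There are finitely many simple objects $L_i$, all ordinary. Every finitely generated weak module lies in $\mathcal C$.

**(B) Tensor products** [HLZ, H3; M1, §2]. The category $\mathcal C$ is braided monoidal, with unit $V$, braiding $\sigma$ and right exact product $\boxtimes$. We suppress unit and associativity isomorphisms.

A morphism $f:W\boxtimes X\to M$ is the same as a logarithmic intertwining operator $f(w,z)$. It is also the same as a linear family of maps $f(w)=f(w,1):X\to\overline M$ satisfying
$$v[\varphi]_\infty f(w)-f(w)\,v[\varphi]_0=f(v[\varphi]_1w)\tag{1}$$
for all $v\in V$ and $\varphi\in R=\mathbb C[z^{\pm1},(z-1)^{-1}]$. Here $v[\varphi]_\infty$ and $v[\varphi]_0$ denote $\operatorname{Res}_z\varphi(z)Y(v,z)$ with $\varphi$ expanded at $\infty$ and at $0$, and $v[\varphi]_1=\operatorname{Res}_x\varphi(1+x)Y(v,x)$.

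The image of $f$ is spanned by the vectors $\pi_\alpha f(w)\xi$. A sum of morphisms $g\circ(1\boxtimes f)$ is determined by the corresponding sum of products $g(p,z_1)f(w,z_2)$. Taking adjoints gives natural isomorphisms
$$\operatorname{Hom}(P\boxtimes X',W')\cong\operatorname{Hom}(P\boxtimes W,X).$$

Call a morphism $e:P\boxtimes W\to V$ a *pairing*. A *factorization of $e$ at $X$* consists of morphisms
$$f:W\boxtimes X\to M,\qquad g:P\boxtimes M\to X,\qquad g\circ(1_P\boxtimes f)=e\boxtimes1_X.$$

**(C) Traces** [H1, F, H4; M1, §4]. Let
$$U=(2\pi i)^{L(0)}\exp\Big(\sum_{j\ge1}c_jL(j)\Big),\qquad c_1=\pi i,$$
be the operator of the coordinate change $x\mapsto e^{2\pi ix}-1$, with $\arg(2\pi i)=\pi/2$. For $q=e^{2\pi i\tau}$ and $\operatorname{Im}\tau>0$, the series
$$Z_X(v,\tau)=\operatorname{Tr}_X Y(Uv,1)\,q^{L(0)-c/24}$$
converges, and $Z_X(L(-1)v,\tau)=0$.

For a factorization of $e$ at $X$, the series
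$$F^e_X(p,w;u,\tau)=q^{-c/24}\operatorname{Tr}_X\, g(Up)\,e^{2\pi iuL(0)}f(Uw)\,e^{2\pi i(\tau-u)L(0)}$$
converges absolutely to a holomorphic function on $0<\operatorname{Im}u<\operatorname{Im}\tau$. For small $u$, with $0<\arg u<\pi$, it has the convergent expansion
$$F^e_X(p,w;u,\tau)=Z_X\big(e(p,e^{-\pi i}u)w,\tau\big),$$
where $Z_X$ is applied coefficientwise.

**(D) Zhu's theorem** [Z, DLM2]. If $A(V)$ is semisimple, there are constants $s_i$ such that
$$Z_V(\tau^{-L(0)}v,-1/\tau)=\sum_i s_iZ_{L_i}(v,\tau)\qquad(v\in V).\tag{2}$$

This is usually stated for rational $V$, but its proof needs only semisimplicity of $A(V)$, as noted in [DJ, M1]. We recall the relevant step. The left side expands in powers $q^{\lambda-c/24}$, with coefficients polynomial in $\tau$. A leading coefficient defines a symmetric functional $\phi$ on $A(V)$ satisfying
$$\partial_\tau\phi(x)=2\pi i\,\phi(([\omega]-\lambda)x).$$
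If $A(V)$ is semisimple, the central element $[\omega]$ is diagonalizable. So $\phi$ is constant in $\tau$ and is a combination of traces on top levels of weight $\lambda$. Subtract the corresponding $Z_{L_i}$ and repeat. The process ends because there are finitely many lowest weights.

In Sections 3–5 we assume (2) and put $I=\{i:s_i\ne0\}$. This set is nonempty because $Z_V(\mathbf 1,\cdot)\neq0$.

## 3. Every module has a nondegenerate pairing

**Proposition 1.** *For every $W\in\mathcal C$ there is a pairing $P\boxtimes W\to V$ that is nonzero on $P\boxtimes W_0$ for every nonzero submodule $W_0\subseteq W$.*

It suffices to find a nonzero morphism
$$\rho:B\boxtimes V'\to V\qquad\text{with }B\in\mathcal C.\tag{3}$$
Indeed, $\rho$ is then surjective, and so is $1\boxtimes\rho:(W'\boxtimes B)\boxtimes V'\to W'$. Its adjoint is a pairing with $P=W'\boxtimes B$. If this pairing vanishes on $P\boxtimes W_0$, then the surjection $P\boxtimes V'\to W'\to W_0'$ is zero, so $W_0=0$.

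If $V'\cong V$, take $B=V$ and go on to Section 4. For general $V$, the target (3) and the idea of obtaining a weight-one correction from a bilinear form on $V_1$ come from [WY]. The twist in Step 3 is a version of Li's construction [Li]. We need a standard independence lemma (compare [DM]).

**Lemma 2.** *Let $M$ be a simple module and $0\ne m\in M$. If $v(z)\in V[z^{\pm1}]$ and $Y(v(z),z)m=0$, then $v(z)=0$.*

*Proof.* By locality, the vectors killed by $Y(v(z),z)$ form a submodule. Hence $Y(v(z),z)=0$ on $M$. The set of Laurent polynomials with this property is stable under $z^{\pm1}$. It is also stable under $\partial_z$, because
$$Y(v'(z),z)=\partial_z\big(Y(v(z),z)\big)-[L(-1),Y(v(z),z)].$$
If this set were nonzero, it would contain a nonzero constant. But its constants form a proper ideal of $V$. ∎

### Step 1. A vector $\chi\in V'$ with $L(-1)\chi=k_{(-1)}\chi$

Define $\chi(v)=Z_V(v,\sqrt{-1})$ for $v\in V_0$, and let $\chi$ vanish on the other weight spaces. Then $\chi(\mathbf 1)\ne0$ and $\chi\circ L(-1)=0$. By skew-symmetry, $(a,b)\mapsto\chi(a_{(1)}b)$ is a symmetric form on $V_1$. Let $J$ lie in its radical, so that $\chi\circ J_{(1)}=0$. We claim that $\chi(L(1)J)=0$.

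First, $J_{(0)}$ is nilpotent on each $V_n$. The commutator formula gives
$$\chi\big(Y((J_{(0)}+J_{(1)})a,1)w\big)=-\chi\big(Y(a,1)J_{(1)}w\big).$$
Suppose $J_{(0)}$ has a nonzero eigenvalue. Since $J_{(1)}$ lowers weights, $J_{(0)}+J_{(1)}$ has an eigenvector $a\ne0$ with the same eigenvalue. Iterating the displayed identity gives $\chi(Y(a,1)w)=0$ for all $w$, because $J_{(1)}$ is locally nilpotent. By homogeneity, $\chi\circ Y(z^{L(0)}a,z)=0$. By the definition of the contragredient action, this contradicts Lemma 2 for $\chi\in V'$.

It follows that
$$Z_V(U^{-1}J,\tau)=\operatorname{Tr}_VJ_{(0)}q^{L(0)-c/24}=0.$$
Write $U^{-1}J=\sum_mJ^m$ with $J^m\in V_m$. Then (2) gives
$$\sum_m\tau^m\sum_is_iZ_{L_i}(J^m,\tau)=0.$$
The inner sums are series in powers of $q$ without logarithms, so each vanishes separately. By (2) again, $Z_V(J^0,\cdot)=0$. Since $J^0=-\tfrac12L(1)J$, the claim follows.

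Thus $\chi\circ L(1)$ vanishes on the radical, so $\chi\circ L(1)=\chi\circ h_{(1)}$ for some $h\in V_1$. The transpose of $h_{(1)}$ on $V'$ is
$$-\sum_{j\ge0}\frac{(L(1)^jh)_{(-1-j)}}{j!}=k_{(-1)},\qquad k=-\sum_{j\ge0}\frac{L(-1)^jL(1)^jh}{(j!)^2}\in V_1.$$
Hence $D=L(-1)-k_{(-1)}$ kills $\chi$.

### Step 2. A differential equation

Give $V[z^{\pm1}]$ the tensor product vertex algebra structure, in which the product of $a(z)$ and $b(z)$ is $Y(a(z+x),x)b(z)$. Every $V$-module is a module for this algebra, with $a$ acting by the field $Y(a(z),z)$. The same holds for $V\otimes\mathbb C((z))$.

The zero mode of $z^{-1}k$ is
$$H(z)=\sum_{n\ge0}(-1)^nz^{-n-1}k_{(n)}.$$
So $\nabla=\partial_z+H(z)$ is a derivation, and $\widetilde V=\ker\nabla$ is a vertex subalgebra of $V[z^{\pm1}]$. On every module, the commutator formula gives
$$[D,Y(a(z),z)]=\partial_z\big(Y(a(z),z)\big)-Y(\nabla a(z),z).\tag{4}$$

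Since $H(z)=z^{-1}z^{L(0)}H(1)z^{-L(0)}$, the equation $\nabla a=0$ has the fundamental solution
$$E(z)=z^{L(0)}z^{-N},\qquad N=L(0)+H(1).$$
This makes sense on each finite-dimensional space $V_{\le n}$. A priori it involves complex powers and logarithms. We show that it does not.

For $v\in V$, put $\psi(z)=Y(E(z)v,z)\chi$. By (4), $\psi'=D\psi$. In any lower-truncated formal solution of this equation, the lowest term $z^\mu p(\log z)$ in a class of exponents modulo $\mathbb Z$ has derivative zero, so it is constant. Let $\psi_0$ be the constant term of $\psi$. Applying this observation to $\psi-e^{zD}\psi_0$ gives
$$\psi(z)=e^{zD}\psi_0\in V'[[z]].\tag{5}$$
Lemma 2 now shows that $E(z)v$ has no logarithms or nonintegral powers. Thus $N$ is diagonalizable with integer eigenvalues, and both $E(z)$ and $E(z)^{-1}$ have Laurent polynomial entries. Consequently
$$\widetilde V=E(z)V,\qquad \widetilde V\otimes\mathbb C[z^{\pm1}]\xrightarrow{\ \sim\ }V[z^{\pm1}].\tag{6}$$
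The algebra $\widetilde V$ is graded, with $z$ of weight $-1$.

By (5), $\chi$ is a vacuum-like vector for $\widetilde V$. So $a\mapsto Y(a(z),z)\chi|_{z=0}$ is a $\widetilde V$-module map $\widetilde V\to V'$ [LL, §4.7]. It is injective by (5) and Lemma 2. Its image is a $V$-submodule by (6), so it is surjective. We use it to identify $V'$ with $\widetilde V$.

### Step 3. The morphism (3)

For $t=0,1$, define
$$\mu_t:\widetilde V\otimes\mathbb C((x))\to V\otimes\mathbb C((x)),\qquad a\otimes\varphi\mapsto\varphi(x)a(t+x).$$
By (6), these are vertex algebra isomorphisms. Pull back the $V\otimes\mathbb C((x))$-module $V$ along $\mu_0\mu_1^{-1}$. This gives a weak $V$-module $B$, with underlying space $V$, such that
$$Y_B(a(1+x),x)=Y(a(x),x)\qquad(a\in\widetilde V).\tag{7}$$

By (4), $D$ is a translation operator for the $\widetilde V$-module $V$. The usual skew-symmetry formula [FHL, §5.4] therefore gives maps
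$$\rho(w)b=e^{D}\,Y(b(-1),-1)w\in\overline V\qquad(w\in V,\ b\in\widetilde V=V')$$
satisfying (1) for the algebra $\widetilde V$. Evaluation is legitimate because the actions are graded and $D$ has degree one.

Consider this identity for $a\in\widetilde V$ and $\varphi\in R$. By (7), it is exactly identity (1) for the element $\varphi(z)a(z)\in V\otimes R$, with $w$ regarded as a vector of $B$. Such elements span $V\otimes R$ by (6). So $\rho$ satisfies (1) for $V$.

Finally, $\rho(\mathbf 1)\chi=e^D\mathbf 1\ne0$. Replace $B$ by the submodule generated by $\mathbf 1$, which lies in $\mathcal C$ by (A). This proves (3) and Proposition 1. ∎

## 4. Two expansions of one torus function

Fix a pairing $e:P\boxtimes W\to V$. Its *minimal* factorization at $X$ has $M=(W\boxtimes X)/K$, where $K$ is the largest submodule such that $e\boxtimes1_X$ vanishes on $P\boxtimes K$. For this factorization, $f$ is surjective. Also, no nonzero vector of $M$ is killed by all $g(p)$, since such vectors form a submodule by (1).

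Let $\theta=e^{2\pi iL(0)}$, an automorphism of $W$. Define a pairing $\tilde e:W\boxtimes P\to V$ by
$$\tilde e(w,x)p=\exp(xL(-1))\,e(p,e^{\pi i}x)\theta w.$$
It is nonzero if $e$ is.

**Proposition 3.** *For $i\in I$, let $(M_i,f_i,g_i)$ be the minimal factorization of $e$ at $L_i$.*

*(a) Each $M_i$ is a direct sum of modules $L_j$ with $j\in I$.*

*(b) For $j\in I$, the morphism $\tilde e\boxtimes1_{L_j}$ is a linear combination of composites*
$$W\boxtimes P\boxtimes L_j\xrightarrow{1\boxtimes1\boxtimes\iota}W\boxtimes P\boxtimes M_i\xrightarrow{1\boxtimes g_i}W\boxtimes L_i\longrightarrow L_j,$$
*where $i\in I$ and $\iota:L_j\to M_i$ is a morphism.*

*Proof.* **The trace identity.** At $X=V$ we may take $M=W$, with $f$ the unit isomorphism. Then $\theta f(w)=f(\theta w)$, and $e^{2\pi iL(0)}=1$ on $V$. Hence
$$F_V^e(p,w;u+1,\tau)=F_V^e(p,\theta w;u,\tau).$$

Fix $\tau$ and $p$, and take $0<\arg\tau<\pi$. On the strip $u\in(-1,0)+\mathbb R\tau$, define the holomorphic function
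$$G(w;u)=F_V^e(\tau^{-L(0)}p,\tau^{-L(0)}w;\,u/\tau,-1/\tau).$$
It satisfies $G(w;u+\tau)=G(\theta w;u)$. For small $u$ in this strip, (C), the $L(0)$-conjugation formula and (2) give
$$G(w;u)=\sum_is_iZ_{L_i}\big(e(p,e^{-\pi i}u)w,\tau\big),\qquad \arg\tau<\arg u<\arg\tau+\pi.\tag{8}$$

Restrict to the parallelogram $(-1,0)+(0,1)\tau$. Near its corner $0$, (8) and (C) give
$$G(w;u)=\sum_is_iF^e_{L_i}(p,w;u,\tau).$$
Near its corner $\tau$, put $u'=\tau-u$, so that $0<\arg u'<\arg\tau$. Periodicity, (8) and (C) give
$$G(w;u)=G(\theta w;e^{\pi i}u')=\sum_js_jZ_{L_j}\big(e(p,u')\theta w,\tau\big)=\sum_js_jF^{\tilde e}_{L_j}(w,p;u',\tau).$$
The last equality uses $Z_{L_j}(L(-1)v,\tau)=0$. By the identity theorem,
$$\sum_{i\in I}s_iF^e_{L_i}(p,w;u,\tau)=\sum_{j\in I}s_jF^{\tilde e}_{L_j}(w,p;\tau-u,\tau)$$
whenever $0<\operatorname{Im}u<\operatorname{Im}\tau$.

Write a factorization of $\tilde e$ at $L_j$ as $\tilde g_j:P\boxtimes L_j\to\widetilde M_j$ followed by $\tilde f_j:W\boxtimes\widetilde M_j\to L_j$. Both sides above are convergent series in the independent variables $e^{2\pi iu}$ and $e^{2\pi i(\tau-u)}$. Their exponents lie in finitely many sets $\lambda+\mathbb N$, and their logarithmic degrees are bounded. So we may compare coefficients of the terms without logarithms. Using cyclicity of the trace and invertibility of $U$, we obtain, for all $p,w,\alpha,\beta$,
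$$\sum_{i\in I}s_i\operatorname{Tr}\big(g_i(p)\pi_\alpha f_i(w)\pi_\beta\big)=\sum_{j\in I}s_j\operatorname{Tr}\big(\tilde g_j(p)\pi_\alpha\tilde f_j(w)\pi_\beta\big).\tag{9}$$

**Inserting modes.** Choose $\varphi\in R$ that agrees with $z^n$ to high order at $\infty$ and vanishes to high order at $0$. For example, multiply $z^n$ by a suitable polynomial in $z/(z-1)$. Since weights are bounded below, (1) gives
$$\pi_\alpha v_{(n)}f(w)\pi_\beta=\pi_\alpha f(v[\varphi]_1w)\pi_\beta$$
simultaneously for all $f$ among the $f_i$ and $\tilde f_j$. Interchanging the conditions at $0$ and $\infty$ treats $f(w)v_{(n)}$ in the same way. By induction, any products of modes on the two sides of $f(w)$ can be absorbed into $w$.

Let $\mathcal A$ be the algebra of operators on the objects of $\mathcal C$ spanned by the expressions $\pi_\alpha(\text{product of modes})\pi_{\alpha'}$. We have shown that (9) implies
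$$\sum_{i\in I}s_i\operatorname{Tr}\big(g_i(p)\,r\,f_i(w)\,r'\big)=\sum_{j\in I}s_j\operatorname{Tr}\big(\tilde g_j(p)\,r\,\tilde f_j(w)\,r'\big)\qquad(r,r'\in\mathcal A).\tag{10}$$
On the left, $r$ acts on $M_i$ and $r'$ on $L_i$. On the right, $r$ acts on $L_j$.

The $L_j$ are pairwise nonisomorphic simple modules with finite-dimensional weight spaces. By Jacobson density, the image of $\mathcal A$ in $\bigoplus_{j\in I}\operatorname{End}L_j$ is the sum of matrix algebras
$$\mathcal E=\bigoplus_{j\in I}L_j\otimes L_j'.$$

**Proof of (a).** Suppose $r$ maps to zero in $\mathcal E$. Then the right side of (10) vanishes. Choose $r'$ with image $\xi\otimes\xi'\in L_i\otimes L_i'$. Since $s_i\ne0$,
$$\langle\xi',g_i(p)\,r\,f_i(w)\xi\rangle=0\qquad\text{for all }p,w,\xi,\xi'.$$
By minimality, $r$ kills $M_i$. So $M_i$ is an $\mathcal E$-module with $\mathcal EM_i=M_i$. As a left module, $\mathcal E$ is a direct sum of copies of the $L_j$ with $j\in I$. Hence so is $M_i$, as an $\mathcal A$-module and therefore as a $V$-module.

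**Proof of (b).** Fix $j\in I$ and decompose each $M_i$ as in (a). Let $f_{i\ell}$ and $g_{i\ell}$ be the components of $f_i$ and $g_i$ belonging to the summands isomorphic to $L_j$. In (10), choose $r$ with image $\eta\otimes\eta'\in L_j\otimes L_j'$. Then
$$\sum_{i,\ell}s_i\langle\eta',f_{i\ell}(w)\,r'g_{i\ell}(p)\eta\rangle=s_j\langle\eta',\tilde f_j(w)\,r'\tilde g_j(p)\eta\rangle.$$
Take $r'=L(0)^n\pi_\beta$ for all $n$ and $\beta$. Since $f(w,z)=z^{L(0)}f(z^{-L(0)}w)z^{-L(0)}$ for every intertwining operator, the corresponding products of intertwining operators agree. By (B),
$$\sum_{i,\ell}s_i\,f_{i\ell}\circ(1\boxtimes g_{i\ell})=s_j\,\tilde f_j\circ(1\boxtimes\tilde g_j)=s_j\,(\tilde e\boxtimes1_{L_j}).$$
Dividing by $s_j$ proves (b). ∎

## 5. Proof of the Theorem

Assume condition 3, so that identity (2) holds by (D).

**The module $V$ is one of the $L_j$ with $j\in I$.** The kernel argument used here parallels a step in [M1, WY].

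Choose $m\in I$ and put $W=L_m$. By Proposition 1 there is a nonzero pairing $e:P\boxtimes W\to V$. Apply Proposition 3(a) to the pairing $\bar e=e\circ\sigma_{P,W}^{-1}$ at $L_m=W$. It gives a submodule $\bar K\subseteq P\boxtimes W$ such that:

- $\bar e\boxtimes1_W$ vanishes on $W\boxtimes\bar K$;
- $(P\boxtimes W)/\bar K$ is a direct sum of modules $L_j$ with $j\in I$.

Put $K=\sigma_{W,P}^{-1}(\bar K)\subseteq W\boxtimes P$. The braid relation and naturality give
$$(\bar e\boxtimes1_W)\circ(1_W\boxtimes\sigma_{W,P})\circ\sigma_{W\boxtimes P,W}=(e\boxtimes1_W)\circ\sigma_{W,P\boxtimes W}=1_W\boxtimes e.$$
Hence $1_W\boxtimes e$ vanishes on $K\boxtimes W$.

Now take the minimal factorizations $(M_i,f_i,g_i)$ of $e$. The morphism
$$(1_W\boxtimes g_i)\circ(1_{W\boxtimes P}\boxtimes f_i)=1_W\boxtimes e\boxtimes1_{L_i}$$
vanishes on $K\boxtimes W\boxtimes L_i$. Since $1_K\boxtimes f_i$ is surjective, $1_W\boxtimes g_i$ vanishes on $K\boxtimes M_i$. By Proposition 3(b), $\tilde e\boxtimes1_{L_m}$ vanishes on $K\boxtimes L_m$.

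If $\tilde e|_K$ were nonzero, it would surject onto the simple module $V$. Then $\tilde e|_K\boxtimes1_{L_m}$ would surject onto $L_m$, a contradiction. So the nonzero morphism $\tilde e$ factors through
$$(W\boxtimes P)/K\cong(P\boxtimes W)/\bar K.$$
Therefore $V\cong L_j$ for some $j\in I$.

**Every $W\in\mathcal C$ is semisimple.** Take the pairing for $W$ given by Proposition 1. Its minimal factorization at $V$ has $M=W$. We have just shown that Proposition 3(a) applies at $V$, so $W$ is semisimple.

Every weak module is the sum of its cyclic submodules, which lie in $\mathcal C$ by (A). This proves $3\Rightarrow4$.

For $4\Rightarrow1$, consider an admissible module. The difference between $L(0)$ and the degree operator is a diagonalizable module endomorphism. In each of its eigenspaces, every submodule is graded. So the simple summands can be chosen graded.

Finally, $1\Rightarrow2$ is the result of [Z, DLM1] quoted in Section 1, and $2\Rightarrow3$ is trivial. ∎

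## 6. Why the original argument fails

The key step of [DJ] is its Theorem 3.4, which says that Verma type modules generated by simple $A(V)$-modules are irreducible. The Claim in its proof concerns the ideal $\mathfrak a=S(n)*A_{0,n}(V)$ of $A_n(V)$ and a simple module $W^i(n)$. It treats $\mathfrak a\otimes_{A_n(V)}W^i(n)$ as a submodule of $W^i(n)$. But the multiplication map need not be injective. The argument shows only that $\mathfrak a\,W^i(n)=0$, whereas the rest of the proof needs the tensor product to vanish.

The following example shows that the gap is essential. In the lattice algebra
$$V_{E_8}=V_{D_8}\oplus M,\qquad M=V_{D_8+s},$$
with $s$ a spinor class, redefine $Y(M,z)M$ to be zero. This square-zero extension is a nonsimple vertex operator algebra $T$.

The algebra $V_{D_8}$ is rational. Its four simple modules have classes $0,s,v,v+s$ and lowest weights $0,1,\tfrac12,1$, respectively. Fusion with $M$ adds $s$ to the class [DL], so it always changes the lowest weight.

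The degree-zero part of an admissible $T$-module is a sum of top levels of simple $V_{D_8}$-modules. The weight-preserving modes of $M$ preserve this part and add $s$ to the class, so they act on it as zero. Every $A(T)$-module occurs as such a degree-zero part. Hence $A(T)=A(V_{D_8})$ is semisimple, and the irreducible admissible $T$-modules are the four ordinary modules above.

Nevertheless, $T$ is generated by $\mathbf 1$ and has the proper submodule $M$, which has no complement. So $T$ is not rational, and the Verma type module generated by $\mathbb C\mathbf 1$ is reducible.

The proofs of Theorems 3.4 and 5.3 in [DJ] use simplicity only through their Lemma 3.2, which says that $A_{0,n}(V)*A_{n,0}(V)=A(V)$ for $n\ge2$. That conclusion holds for $T$. Each irreducible $T$-module is nonzero in degree $n$, so this ideal acts nontrivially on every simple $A(T)$-module. The argument of [DJ] would therefore prove that $T$ is rational.
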